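\documentclass[12pt,leqno]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Coef}{{\rm Coef}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Linf}{{\rm L}^\infty}
\newcommand{\Ltwo}{{\rm L}^2}
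\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Dt}{\widetilde{\Delta}}
\newcommand{\et}{\widetilde{\varepsilon}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\sa}{\mathsf{a}}

\title{Approximation properties of free wreath products with arbitrary amalgam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a generalized free wreath product $G\wr_{*,\beta,F}H$ is coamenable, and when its dual is exact, is hyperlinear or has the Haagerup property. No assumption is made on the amalgam $F$ or on the state preserving action $\beta$. Hyperlinearity and the Haagerup property are governed by $H$ and by the double $G*_FG$. It follows that neither of them is preserved by the construction in general.
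\end{abstract}

\maketitle

\section{Introduction}

Approximating operator algebras by matrices is a theme common to quantum information theory and to group theory. Non-local games led to the negative answer to the Connes embedding problem \cite{JNVWY}, and non-hyperlinear groups have now been produced as well \cite{Th26,ALT26}. These groups are doubles $\Gamma*_\Lambda\Gamma$ of residually finite groups. We show that doubles also control the approximation properties of a large family of compact quantum groups (CQG).

This family grew out of Wang's quantum permutation group $S_N^+$ \cite{Wa98}. Bichon \cite{Bi04} defined the free wreath product $G\wr_*S_N^+$ to describe the quantum symmetries of disjoint copies of a graph. Fima and Pittau \cite{FP16} replaced $S_N^+$ by any quantum automorphism group, and Freslon \cite{Fr22} added an amalgam. Fima and Troupel \cite{FT25} unified these constructions. They attach a CQG
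$$\GG=G\wr_{*,\beta,F}H$$
to a CQG $G$, a dual quantum subgroup $F$ of $G$, and an action $\beta$ of a CQG $H$ on a finite dimensional C*-algebra $B$ that preserves a faithful state. The representation category in the case of classical groups is studied in \cite{Qi26}.

The main theorem of \cite{FT25}, which extends \cite{FT24}, assumes that $\beta$ is ergodic. It shows that exactness passes from $G$ and $H$ to $\GG$, that the Haagerup property does so if $\Irr(F)$ is finite, and that hyperlinearity does so if $F$ is coamenable. It also decides coamenability when $F$ is trivial. Our aim is to remove these hypotheses.

Section \ref{SecPrelim} collects the background. In Section \ref{SecHaar} we write a matrix amplification of $C(\GG)$ as a single amalgamated free product and we compute the Haar state. This is a one-step version of the block decomposition of \cite{FT25}, valid for every action.

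Sections \ref{SecHaag}, \ref{SecHyp} and \ref{SecCoam} deal with the Haagerup property, hyperlinearity and coamenability. To state the result we need the double of $G$ along $F$ and a numerical invariant of the action:
$$D:=G*_FG,\qquad d:=\dim\Pol(H)\cdot\dim(\Zcal(B)\cap B^H)\in\{1,2,\dots,\infty\}.$$
Here $B^H$ is the fixed point algebra. One has $d=1$ only when $H$ is trivial and $B$ is a matrix algebra, and then $\GG=G$. We call $G$ a \textit{$\Z_2$-extension} of $F$ if $F\neq G$ and $v\ot v'$ is a representation of $F$ for all $v,v'\in\Irr(G)\setminus\Irr(F)$. For duals of groups this means index two. As in \cite{FT25}, $\widehat G$ is \textit{exact} if $C_r(G)$ is exact and, for $G$ of Kac type, $\widehat G$ is \textit{hyperlinear} if $(\Linf(G),h_G)$ is Connes embeddable. The \textit{Haagerup property} of $\widehat G$ is the usual one \cite{DFSW}.

\begin{theoremA}\label{ThmA}
Let $\beta$ be any action with $d\geq2$ and let $F$ be any dual quantum subgroup of $G$.
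\begin{enumerate}
\item $\widehat\GG$ is exact if and only if $\widehat G$ and $\widehat H$ are exact.
\item $\widehat\GG$ has the Haagerup property if and only if $\widehat H$ and $\widehat D$ have it.
\item $\GG$ is Kac if and only if $G$ and $H$ are Kac. In that case, $\widehat\GG$ is hyperlinear if and only if $\widehat H$ and $\widehat D$ are hyperlinear.
\item $\GG$ is coamenable if and only if $G$ and $H$ are coamenable and either $F=G$, or $d=2$ and $G$ is a $\Z_2$-extension of $F$.
\end{enumerate}
\end{theoremA}

When $F$ is coamenable, $\widehat D$ is hyperlinear exactly when $\widehat G$ is \cite{BDJ}, so (3) contains the corresponding statement of \cite{FT25}. It also applies to non-amenable amalgams. For instance, every double of a free group is hyperlinear \cite{Ga20}. For $F$ trivial and $\beta$ ergodic, (4) gives back the list of \cite{FT25}.

Statement (2) calls for a comment, because in \cite{FT25} the term ``Haagerup property'' refers to the von Neumann algebra $\Linf(\GG)$. The two notions agree in the Kac case, and in general the one used here implies the other \cite{DFSW}. We also prove the von Neumann algebraic statement of \cite{FT25}, with $\Irr(F)$ finite, for every action (Corollary \ref{CorFirst}). One case is not settled here: we have no necessary and sufficient condition for the Haagerup property of the algebra $\Linf(\GG)$ when $\GG$ is not Kac and $\Irr(F)$ is infinite.

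In Section \ref{SecHaag} we also study the condition on $D$ in (2). For discrete groups we characterize it in terms of $\Gamma$ and $\Lambda$ alone.

\begin{theoremA}\label{ThmB}
Assume that $\widehat G$ has the Haagerup property.
\begin{enumerate}
\item If the pair $(G,F)$ is mixing (Definition \ref{DefPair}), then $\widehat D$ has the Haagerup property. This applies when $\Irr(F)$ is finite or has finitely many cosets in $\Irr(G)$.
\item Let $G=\widehat\Gamma$ and $F=\widehat\Lambda$ for discrete groups $\Lambda<\Gamma$. Then $\Gamma*_\Lambda\Gamma$ has the Haagerup property if and only if there are unitary representations $\pi_k$ of $\Gamma$, closed $\Lambda$-invariant subspaces $V_k$ and almost invariant unit vectors $\xi_k\in V_k$ such that, for each $k$, the projection onto $\pi_k(g)V_k$ tends strongly to $0$ as $g\Lambda\to\infty$.
\item If $\Lambda$ is moreover normal, this happens if and only if $\Gamma/\Lambda$ has the Haagerup property.
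\end{enumerate}
\end{theoremA}

Statement (3) is the analogue for doubles of a theorem of Chifan and Ioana on generalized wreath products \cite{CI}. Its proof adapts their idea of turning almost invariant states into a representation of the quotient. Finally, one cannot replace $D$ by $G$ in Theorem \ref{ThmA}.

\begin{theoremA}\label{ThmC}
Let $\beta$ be any action of a Kac type CQG $H$ with $d\geq2$.
\begin{enumerate}
\item If $\Lambda$ is the kernel of a surjection from a free group $\F_n$ onto ${\rm SL}_3(\Z)$, then the algebra $\Linf(\widehat\F_n\wr_{*,\beta,\widehat\Lambda}H)$ does not have the Haagerup property.
\item There are a residually finite group $\Gamma$ and a subgroup $\Lambda$ such that the dual of $\widehat\Gamma\wr_{*,\beta,\widehat\Lambda}H$ is not hyperlinear.
\end{enumerate}
\end{theoremA}

This covers $H=S_N^+$ with $N\geq2$, whose dual has both properties \cite{Br13,BCF}. Thus stability already fails for Freslon's amalgamated free wreath products. Statement (2) rests on the non-hyperlinear double of Alekseev, Liu and Thom \cite{ALT26}, and our part is only the transfer to $\GG$.

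\tableofcontents

\section{Preliminaries}\label{SecPrelim}

The C*-algebras of all CQG are assumed to be separable. Inner products are linear in the second variable. We write $\omega_{\eta,\xi}=\langle\eta,\cdot\,\xi\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$. We abbreviate unital completely positive by ucp and Connes embeddable by CE.

\subsection{Operator algebras}

Free products of ucp maps were used for the Haagerup property in \cite{Bo93} and, for quantum groups, in \cite{DFSW}. We need them in the following form.

\begin{theorem}[\cite{Bo91}, see also \cite{DK}]\label{ThmBoca}
Let $A_0\subset A_i$ be unital inclusions of C*-algebras with conditional expectations $E_i$, for $i=1,2$. Let $\Theta_i:A_i\to\Bcal(\Hcal)$ be ucp maps that restrict to the same representation of $A_0$. Then there is a ucp map $\Theta$ on the full free product $A_1*_{A_0}A_2$, extending $\Theta_1$ and $\Theta_2$, such that $\Theta(z_1\cdots z_n)=\Theta(z_1)\cdots\Theta(z_n)$ whenever the $z_j$ lie alternately in $\ker E_1$ and $\ker E_2$.
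\end{theorem}

We also use three permanence results. Reduced amalgamated free products of exact C*-algebras are exact \cite{Dy04}. The Haagerup property of von Neumann algebras is preserved by free products over a finite dimensional amalgam \cite[Corollary 8.2]{CKSVW}. Tracial free products of CE algebras over a hyperfinite amalgam are CE \cite[Corollary 4.5]{BDJ}.

\subsection{Compact quantum groups}

For a CQG $G$, the maximal C*-algebra is $C(G)$, the Hopf $*$-algebra is $\Pol(G)$, the Haar state is $h_G$ and the counit is $\varepsilon$. Recall that $h_G$ is faithful on $\Pol(G)$, and that $G$ is coamenable if and only if $h_G$ is faithful on $C(G)$. If $v\in\Bcal(H_v)\ot\Pol(G)$ is a finite dimensional unitary representation, $\Coef(v)$ is the span of its coefficients.

For a linear map $\phi$ on $\Pol(G)$ we write $\phi(v):=(\id\ot\phi)(v)$. In a product such as $\phi_1(v_1)T\phi_2(v_2)$, each $v_j$ has its own leg $H_{v_j}$ and the remaining legs are shared. Thus $\pi(v_1\ot v_2)=\pi(v_1)\pi(v_2)$ for a homomorphism $\pi$. Vector functionals are applied to the shared legs.

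A representation $\pi$ of $C(G)$ is \textit{mixing} if $\Vert\omega_{\eta,\xi}(\pi(v))\Vert\to0$ as $v\to\infty$ in $\Irr(G)$, for all vectors $\xi,\eta$. Unit vectors $\xi_k$ in the spaces of representations $\pi_k$ are \textit{almost invariant} if $\Vert\pi_k(a)\xi_k-\varepsilon(a)\xi_k\Vert\to0$ for all $a\in C(G)$. By definition, $\widehat G$ has the Haagerup property if some mixing representation has almost invariant vectors. By \cite{DFSW}, this is equivalent to the existence of states $\mu_k\to\varepsilon$ (pointwise) such that, for each $k$, $\Vert\mu_k(v)\Vert\to0$ as $v\to\infty$.

\begin{lemma}\label{LemConv}
Let $\ell:\Irr(G)\to\N$ be a function and let $r_k,c_n\in(0,1)$. Suppose that there are states $\mu_k\to\varepsilon$ on $C(G)$ such that, for all $k$, $n$ and $x\in\Irr(G)$,
$$\Vert\mu_k(x)\Vert\leq r_k^{\ell(x)}\qquad\text{and}\qquad\limsup_{y\to\infty,\ \ell(y)=n}\Vert\mu_k(y)\Vert\leq c_n.$$
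Then $\widehat G$ has the Haagerup property.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\sum_k\Vert\mu_k(x)-1\Vert<\infty$ for every $x$. The infinite convolution products $\mu_k'=\mu_k*\mu_{k+1}*\cdots$ then converge to states, and $\mu'_k\to\varepsilon$. For each $p\geq1$ we have $\Vert\mu_k'(x)\Vert\leq\prod_{l=k}^{k+p-1}\Vert\mu_l(x)\Vert$. On the set $\{\ell=n\}$, the upper limit of $\Vert\mu'_k(x)\Vert$ is therefore at most $c_n^p$ for all $p$, so it is zero. The bound $\Vert\mu_k'(x)\Vert\leq r_k^{\ell(x)}$ takes care of large $n$.
\end{proof}

The next lemma is the familiar averaging argument of \cite{BFS,BCV}.

\begin{lemma}\label{LemCesaro}
If there is an injective unital $*$-homomorphism $\Pi$ from $\Pol(G)$ to a CE tracial von Neumann algebra $(\Qcal,\tau)$, then $\widehat G$ is hyperlinear.
\end{lemma}

\begin{proof}
Let $\mu=\tau\circ\Pi$ and let $x\in\Irr(G)$ be non-trivial. If $\mu(x)$ fixed a unit vector $\eta$, the contraction $\Pi((\omega_\eta\ot\id)(x))$ would have trace $1$, so it would equal $1$. This contradicts the injectivity of $\Pi$. By the mean ergodic theorem, the traces $\frac1n\sum_{k=1}^n\mu^{*k}$ converge pointwise to $h_G$. They are realized in the CE algebras $\bigoplus_{k\leq n}\Qcal^{\ot k}$, so $\Linf(G)$ embeds tracially in the ultraproduct of these algebras.
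\end{proof}

\subsection{Doubles}\label{SecDoubles}

Let $F$ be a dual quantum subgroup of $G$, so that $C(F)\subset C(G)$ and $\Irr(F)\subset\Irr(G)$. There is a Haar state preserving conditional expectation $E_F$ onto $C(F)$, and likewise at the reduced and von Neumann levels, where it is faithful \cite{Ve04,FT24}. Its kernel $\Pol(G)^\circ$ in $\Pol(G)$ is the sum of the spaces $\Coef(v)$ with $v\notin\Irr(F)$.

Following \cite{Ve04}, we say that $v,v'\in\Irr(G)$ lie in the same \textit{coset} if $v'\subset v\ot f$ for some $f\in\Irr(F)$. Otherwise $E_F(\Coef(v)^*\Coef(v'))=0$. Fix a set $\Rcal$ of representatives of the cosets other than $\Irr(F)$. A tuple $\bv=(v_1,\dots,v_n)$ in $\Irr(G)\setminus\Irr(F)$ is \textit{normal} if $v_1,\dots,v_{n-1}\in\Rcal$. We put $\Coef(\bv):=\Coef(v_1)\ot\dots\ot\Coef(v_n)$.

For elementary tensors $\ba=a_1\ot\dots\ot a_n$ and $\ba'$ in $(\Pol(G)^\circ)^{\ot n}$, define
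$$\langle\ba,\ba'\rangle:=h_G\big(a_n^*E_F(\cdots a_2^*E_F(a_1^*a_1')a_2'\cdots)a_n'\big).$$
Let $\Ycal_n$ be the associated Hilbert space.

\begin{lemma}\label{LemNormal}
Fix $n\geq1$.
\begin{enumerate}
\item Modulo the relations $af\ot a'=a\ot fa'$, for $f\in\Pol(F)$, the space $(\Pol(G)^\circ)^{\ot n}$ is spanned by the $\Coef(\bv)$ with $\bv$ normal.
\item A given $\ba'$ is orthogonal to $\Coef(\bv)$ for all but finitely many normal tuples $\bv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Use $\Pol(G)^\circ=\sum_{v\in\Rcal}\Coef(v)\Pol(F)$ in each leg, from left to right.

(2). Only finitely many $v_1\in\Rcal$ satisfy $E_F(\Coef(v_1)^*a_1')\neq0$. For these, the elements $E_F(a_1^*a_1')a_2'$ lie in a finite dimensional subspace of $\Pol(G)$, which leaves finitely many $v_2\in\Rcal$, and so on. At the last step, a finite dimensional subspace is orthogonal to all but finitely many $\Coef(v_n)$.
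\end{proof}

The double $D$ has $C(D)=C(G)*_{C(F)}C(G)$, with embeddings $\nu_1,\nu_2$ of $C(G)$. For $i=1,2$ we write
$$\nu^i(\ba):=\nu_i(a_1)\nu_{3-i}(a_2)\nu_i(a_3)\cdots,\qquad\nu^i(\bv):=\nu_i(v_1)\ot\nu_{3-i}(v_2)\ot\nu_i(v_3)\ot\cdots.$$
Let $\Dcal_{n,i}$ be the span of the $\nu^i(\ba)$ with $\ba\in(\Pol(G)^\circ)^{\ot n}$. The Haar state of $D$ is the free product state \cite{Ve04}. Hence $\Pol(D)$ is the orthogonal sum of $\Pol(F)$ and the spaces $\Dcal_{n,i}$, and $\nu^i(\ba)\mapsto\ba$ identifies the completion of $\Dcal_{n,i}$ with $\Ycal_n$. Lemma \ref{LemNormal} now gives two facts.
\begin{itemize}
\item[(D1)] Each $x\in\Irr(D)\setminus\Irr(F)$ is contained in some $\nu^i(\bv)$ with $\bv$ normal.
\item[(D2)] For fixed $n$, each $x\in\Irr(D)$ is contained in $\nu^i(\bv)$ for only finitely many normal $n$-tuples $\bv$.
\end{itemize}

\subsection{Generalized free wreath products}

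We recall what we need from \cite[Section 3]{FT25}. Let $\beta:B\to B\ot\Pol(H)$ be an action that preserves a faithful state $\psi$. Let $u$ be the corresponding unitary representation of $H$ on $\Ltwo(B,\psi)$, which fixes the vector $1_B$, and let $L$ be the left multiplication representation of $B$ on this space.

The algebra $C(\GG)$ is the universal unital C*-algebra generated by $C(H\times F)=C(H)\ot_{\max}C(F)$ and by the entries of a unital $*$-homomorphism $\rho:C(G)\to B\ot C(\GG)$, subject to
$$[\rho(a),\beta(b)]=0,\qquad\rho(f)=1\ot f\qquad(a\in C(G),\ b\in B,\ f\in C(F)).$$
The CQG $H\times F$ is a dual quantum subgroup of $\GG$. For $a\in\Pol(G)$ one has $(\id\ot\varepsilon)\rho(a)=\varepsilon(a)1$ and
\begin{equation}\label{EqDelta}
(\id\ot\Delta)\rho(a)=\sum(\rho(a_{(1)})\ot1)\,(\beta\ot\id)(\rho(a_{(2)})).
\end{equation}
Every representation $v$ of $G$ gives a unitary representation of $\GG$ on $H_v\ot\Ltwo(B,\psi)$, namely
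$$\sa(v):=(\id\ot L\ot\id)(\rho(v))\,u_{23}.$$
Evaluating the middle leg of $\sa(v)$ at $1_B$ gives back $\rho(v)$. The algebra $\Pol(\GG)$ is generated by $\Pol(H)$ and the entries of $\rho(\Pol(G))$.

\section{The amplified C*-algebra and the Haar measure}\label{SecHaar}

Write $B=\bigoplus_{\kappa=1}^KM_{N_\kappa}(\C)$, with minimal central projections $1_\kappa$. We embed $B$ block diagonally in $M:=M_N(\C)$, where $N=\sum_\kappa N_\kappa$, so that $B=\Zcal(B)'\cap M$. We identify $M$ with $M\ot1$ and put
$$\Acal:=M\ot\Pol(H),\qquad\Pcal:=M\ot\Pol(\GG),\qquad\Dt:=\id_M\ot\Delta,\qquad\et:=\id_M\ot\varepsilon.$$

\subsection{The edge algebra}

Let $\beta_\kappa(b):=1_\kappa\beta(b)$ and define
$$\Ccal:={\rm Span}\,\Zcal(B)\beta(B)=\bigoplus_{\kappa=1}^K\beta_\kappa(B)\subset\Acal.$$
This is a finite dimensional unital $*$-algebra whose center contains $\Zcal(B)$. It commutes with the range of $\rho$, and it satisfies $\et(\Ccal)=B$ and $\Dt(\Ccal)\subset\Ccal\ot\Pol(H)$. The next lemma replaces the block expectations of \cite{FT25}, which were constructed for ergodic actions.

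\begin{lemma}\label{LemE}
There are a faithful state $\chi$ on $M$, tracial if $H$ is Kac, and a faithful normal conditional expectation $E:M\ot\Linf(H)\to\Ccal$ that preserves $\varphi_0:=\chi\ot h_H$. Moreover, $\Dt\circ E=(E\ot\id)\circ\Dt$ on $\Acal$.
\end{lemma}

\begin{proof}
Let $(f_z)$ be the Woronowicz characters of $H$. The modular group of $h_H$ is $\sigma_t=(f_{it}\ot\id\ot f_{it})\Delta^{(2)}$. The maps $\gamma_t=(\id\ot f_{it})\beta$ form a continuous one parameter group of $*$-automorphisms of $B$. Hence $\gamma_t=\Ad(Q^{it})$ for a positive invertible $Q\in B$, and we take $Q=1$ if $H$ is Kac. Since $\beta$ is an action, $(\id\ot\sigma_t)\beta=(\gamma_t\ot\id)\beta\gamma_t$.

Let $\chi={\rm Tr}(Q^{-1}\,\cdot)/{\rm Tr}(Q^{-1})$. The modular group $\Ad(Q^{-it})\ot\sigma_t$ of $\varphi_0$ fixes $\Zcal(B)$ and sends $\beta(b)$ to $\beta(\gamma_t(b))$. It therefore preserves $\Ccal$, and Takesaki's theorem provides $E$.

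The map $E$ is the orthogonal projection onto $\Ccal$ for the inner product $\varphi_0(X^*Y)$. Since $(\varphi_0\ot\id)\Dt=\varphi_0(\cdot)1$, the coaction $\Dt$ defines a unitary representation on every finite dimensional invariant subspace of $\Acal$. The projection onto the invariant subspace $\Ccal$ is thus equivariant.
\end{proof}

We also view $E$ as a map on $M\ot C(H)$, and we put $\Acal^\circ:=\Acal\cap\ker E$.

\begin{lemma}\label{Leme}
If $d\geq2$, there are $e\in\Acal$ and $\lambda\in[0,1)$ such that $0\leq e\leq1$ in $M\ot C(H)$, $E(e)=\lambda1$ and $\Vert\et(e)\Vert=1$. In particular $\Acal\neq\Ccal$.
\end{lemma}

\begin{proof}
If $K\geq2$, take $e=\frac12(1+e_{ij}+e_{ji})$, where the matrix unit $e_{ij}\in M$ joins two different blocks. Since the $1_\kappa$ are central in $\Ccal$, we have $E(e_{ij})=0$, and $\lambda=\frac12$.

If $K=1$, then $H$ has a non-trivial irreducible representation $y$. Let $k=\frac14(2+y_{11}+y_{11}^*)$, so that $0\leq k\leq1$, $\varepsilon(k)=1$ and $h_H(k)=\frac12$. Let $e$ be the average of $1\ot k$ under conjugation by the unitary group of the factor $\Ccal=\beta(M)$. Then $\et(e)=1$, and $E(e)$ is the scalar given by the normalized trace of $E(1\ot k)$. This scalar is less than $1$, because $E(1\ot k)$ is a positive contraction different from $1$.
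\end{proof}

\subsection{Reduced operators}

A \textit{reduced operator of length} $n\geq1$ is a product
\begin{equation}\label{EqW}
W=X_0\rho(a_1)X_1\cdots\rho(a_n)X_n,\qquad a_j\in\Pol(G)^\circ,\quad X_0,X_n\in\Acal,\quad X_1,\dots,X_{n-1}\in\Acal^\circ.
\end{equation}
Let $\Pcal_n$ be their span, and let $\Pcal_0:=M\ot\Pol(H\times F)$. The algebra $\rho(\Pol(F))$ commutes with $\Acal$, and $\rho(a)c\rho(a')=c\rho(aa')$ for $c\in\Ccal$. It follows that a product \eqref{EqW} with arbitrary $a_j\in\Pol(G)$ and $X_j\in\Acal$ lies in $\Pcal_0+\dots+\Pcal_n$. Modulo $\Pcal_0+\dots+\Pcal_{n-1}$, it equals the reduced operator obtained by centering the $a_j$ and the inner $X_j$. As $\Acal$ and $\rho(\Pol(G))$ generate $\Pcal$, we get $\Pcal=\sum_n\Pcal_n$.

By \eqref{EqDelta} and Lemma \ref{LemE},
\begin{equation}\label{EqInv}
\Dt(\rho(\Pol(G)^\circ))\subset\rho(\Pol(G)^\circ)\Ccal\ot\Pol(\GG),\qquad\Dt(\Acal^\circ)\subset\Acal^\circ\ot\Pol(H).
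\end{equation}
Hence $\Dt(\Pcal_n)\subset\Pcal_n\ot\Pol(\GG)$ for all $n$.

\subsection{The free product decomposition}

Consider the C*-algebras
$$A_1:=M\ot C(H\times F),\qquad A_2:=\Ccal\ot C(G),\qquad A_0:=\Ccal\ot C(F),$$
with the conditional expectations $E_1:=E\ot\id$ and $E_2:=\id\ot E_F$ onto $A_0$.

\begin{theorem}\label{ThmDec}
The inclusion of $A_1$ and the map $c\ot a\mapsto c\rho(a)$ induce an isomorphism
$$A_1*_{A_0}A_2\simeq M\ot C(\GG).$$
Under this isomorphism, $\varphi:=\chi\ot h_\GG$ is the free product state with respect to $E_1$, $E_2$ and $\varphi_0|_\Ccal\ot h_F$. Consequently, $M\ot C_r(\GG)$ is the reduced free product of $M\ot C_r(H)\ot C_r(F)$ and $\Ccal\ot C_r(G)$ over $\Ccal\ot C_r(F)$, and
$$M\ot\Linf(\GG)=\big(M\ot\Linf(H)\ot\Linf(F)\big)\underset{\Ccal\ot\Linf(F)}{*}\big(\Ccal\ot\Linf(G)\big).$$
\end{theorem}

\begin{proof}
The two maps agree on $A_0$, so they define a $*$-homomorphism on the free product. The free product contains $M$ unitally, so it has the form $M\ot A'$, where $A'$ is the relative commutant of $M$. The algebra $A'$ contains $C(H\times F)$. The copy of $C(G)$ commutes with $\Zcal(B)$, so it lies in $B\ot A'$. It also commutes with $\beta(B)$, and it identifies $f\in C(F)$ with $1\ot f$. The universal property gives a $*$-homomorphism $C(\GG)\to A'$, whose amplification is the required inverse.

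Let $\varphi'$ be the free product state. It equals $\chi\ot h_H\ot h_F$ on $\Pcal_0$ and vanishes on $\Pcal_n$ for $n\geq1$. Since each $\Pcal_n$ is invariant, $(\varphi'\ot\id)\Dt=\varphi'(\cdot)1$ on $\Pcal$. Applying $h_\GG$ to this equality gives $\varphi'=\chi\ot h_\GG$. At the reduced level the expectations and the state on the amalgam are faithful, so the GNS representation of $\varphi'$ generates the reduced and von Neumann free products.
\end{proof}

\begin{corollary}\label{CorFirst}
For every action $\beta$:
\begin{enumerate}
\item $\widehat\GG$ is exact if and only if $\widehat G$ and $\widehat H$ are exact.
\item $\GG$ is Kac if and only if $G$ and $H$ are Kac.
\item If $\Irr(F)$ is finite, $\Linf(\GG)$ has the Haagerup property if and only if $\Linf(G)$ and $\Linf(H)$ have it.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (3), apply \cite{Dy04} and \cite{CKSVW} to Theorem \ref{ThmDec}. The converses hold because the algebras of $G$ and $H$ embed in the free product with expectation. For (2), if $G$ and $H$ are Kac then $\varphi$ is a free product of traces with respect to trace preserving expectations, so it is a trace. If $\GG$ is Kac then so is $H$. Hence $\varphi$ is a trace, and so is $h_G=\varphi\circ\rho$.
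\end{proof}

By freeness, the spaces $\Pcal_n$ are pairwise orthogonal for $\varphi$. For two reduced operators of length $n$, contracting $W^*W'$ from the middle gives
\begin{equation}\label{EqInner}
\varphi(W^*W')=\langle\bX,\bX'\rangle\langle\ba,\ba'\rangle,\qquad\langle\bX,\bX'\rangle:=\varphi_0\big(X_n^*E(\cdots X_1^*E(X_0^*X_0')X_1'\cdots)X_n'\big).
\end{equation}
The formula splits because $\rho(\Pol(G))$ commutes with $\Ccal$ and $\Pol(F)$ commutes with $\Acal$. It remains valid for $X_j\in M\ot\Linf(H)$. Let $\Xcal_n$ be the Hilbert space defined by the first factor, which depends only on $\beta$. Then the completion of $\Pcal_n$ is $\Xcal_n\ot\Ycal_n$.

\subsection{Length of representations}

Each $\Pcal_n$ is an $M$-bimodule, so $\Pcal_0+\dots+\Pcal_n=M\ot\Lcal_n$ for a subspace $\Lcal_n\subset\Pol(\GG)$. This subspace is spanned by the products of elements of $\Pol(H\times F)$ and at most $n$ entries of elements of $\rho(\Pol(G))$. In particular $\Lcal_k\Lcal_l\subset\Lcal_{k+l}$. Equivalently, $\Lcal_n$ is spanned by the coefficients of tensor products of representations of $H\times F$ and at most $n$ representations $\sa(v)$. It is therefore a sum of spaces $\Coef(x)$ with $x\in\Irr(\GG)$.

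The \textit{length} $|x|$ of $x\in\Irr(\GG)$ is the least $n$ such that $\Coef(x)\subset\Lcal_n$. By Lemma \ref{LemNormal} (1), $\Lcal_n$ is spanned by $\Lcal_{n-1}$ and the coefficients of the representations
\begin{equation}\label{EqWord}
y_0\ot\sa(v_1)\ot y_1\ot\dots\ot\sa(v_n)\ot y_n,\qquad y_j\in\Irr(H),\quad\bv\text{ normal}.
\end{equation}
Hence every $x$ of length $n\geq1$ is contained in a representation \eqref{EqWord}.

\section{The Haagerup property}\label{SecHaag}

\subsection{Free products of completely positive maps}

Let $\pi$ be a representation of $C(H\times F)$ on $\Kcal$. Let $\Phi:C(G)\to M\ot\Bcal(\Kcal)$ be a ucp map whose range commutes with $(\id\ot\pi)(\Ccal)$, and such that $\Phi(f)=1\ot\pi(f)$ for $f\in C(F)$. We apply Theorem \ref{ThmBoca} to $\id\ot\pi$ on $A_1$ and to $c\ot a\mapsto(\id\ot\pi)(c)\Phi(a)$ on $A_2$. The resulting map $\Theta$ has $A_1$ in its multiplicative domain. Thus $\Theta=\id_M\ot\theta$ for a ucp map $\theta:C(\GG)\to\Bcal(\Kcal)$. We have $\Theta\circ\rho=\Phi$ and, on reduced operators,
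\begin{equation}\label{EqTheta}
\Theta(W)=\Theta(X_0)\Phi(a_1)\Theta(X_1)\cdots\Phi(a_n)\Theta(X_n).
\end{equation}
The coefficients of \eqref{EqWord} are not reduced. Nevertheless, $\theta$ is multiplicative on the components of top length.

\begin{proposition}\label{PropTop}
Let $w_1,\dots,w_n$ be representations of $\GG$ with coefficients in $\Lcal_1$. Let $x\in\Irr(\GG)$ have length $n$, and let $S$ be an isometric intertwiner from $x$ to $w=w_1\ot\dots\ot w_n$. Then
$$\theta(x)=S^*\theta(w_1)\cdots\theta(w_n)S.$$
\end{proposition}

\begin{proof}
Let $\Psi_0=(\theta\ot\id)\Delta$ and $\Psi=\id_M\ot\Psi_0=(\Theta\ot\id)\Dt$. The map $\Psi$ has $\Pcal_0$ in its multiplicative domain, and $\Psi_0(\Lcal_k)\subset\Bcal(\Kcal)\ot\Lcal_k$.

\textbf{Claim.} \textit{For $p_1,\dots,p_n\in\Lcal_1$ one has $\Psi_0(p_1\cdots p_n)-\Psi_0(p_1)\cdots\Psi_0(p_n)\in\Bcal(\Kcal)\ot\Lcal_{n-1}$.}

\textit{Proof of the Claim.} The space $M\ot\Lcal_1$ is spanned by $\Acal\rho(\Pol(G))\Acal$. It is thus enough to show that, for arbitrary $X_j\in\Acal$ and $a_j\in\Pol(G)$, the two elements
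$$\Psi(X_0\rho(a_1)X_1\cdots\rho(a_n)X_n)\qquad\text{and}\qquad\Psi(X_0)\Psi(\rho(a_1))\Psi(X_1)\cdots\Psi(\rho(a_n))\Psi(X_n)$$
agree modulo $M\ot\Bcal(\Kcal)\ot\Lcal_{n-1}$. By linearity we may assume that each $a_j$ is in $\Pol(F)$ or in $\Pol(G)^\circ$, and that each inner $X_j$ is in $\Ccal$ or in $\Acal^\circ$.

If the word is reduced, the two elements are equal by \eqref{EqInv} and Theorem \ref{ThmBoca}. Otherwise the word lies in $M\ot\Lcal_{n-1}$, so the first element has its last leg in $\Lcal_{n-1}$. We show that the second one does too. This is clear if some $a_j$ is in $\Pol(F)$. Suppose now that some inner $X_j$ is in $\Ccal$. Then $\Psi(X_j)$ commutes with $\Psi(\rho(a_j))$, and it suffices to check that $\Psi(\rho(a))\Psi(\rho(a'))$ has its last leg in $\Lcal_1$ for all $a,a'\in\Pol(G)$.

The map $\widehat\rho=(\Theta\beta\ot\id)\rho$ is a homomorphism on $\Pol(G)$ with values in $\Theta(\Ccal)\ot\Lcal_1$. Its range therefore commutes with $\Phi(C(G))\ot1$. By \eqref{EqDelta},
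$$\Psi(\rho(a))\Psi(\rho(a'))=\sum\big(\Phi(a_{(1)})\Phi(a'_{(1)})\ot1\big)\,\widehat\rho(a_{(2)}a'_{(2)}).$$
This proves the Claim.

\textit{End of the proof.} We have $\Psi_0(w)=\theta(w)_{12}w_{13}$. Since the legs $H_{w_j}$ are distinct, we also have
$$\Psi_0(w_1)\cdots\Psi_0(w_n)=(\theta(w_1)\cdots\theta(w_n))_{12}w_{13}.$$
Let $\Xi=\theta(w)-\theta(w_1)\cdots\theta(w_n)$. By the Claim, $\Xi_{12}w_{13}S=(\Xi S)_{12}x_{13}$ has its last leg in $\Lcal_{n-1}$. But $\Coef(x)\cap\Lcal_{n-1}=0$, so some functional equals $\varepsilon$ on $\Coef(x)$ and vanishes on $\Lcal_{n-1}$. Applying it to the last leg gives $\Xi S=0$. We conclude with $\theta(x)=S^*\theta(w)S$.
\end{proof}

\subsection{From the double to the free wreath product}

The idea is to send each letter of a word to one of the two copies of $G$ in $D$, chosen at random. A word of length $n$ remains reduced with probability at least $2^{-n}$, and by Lemma \ref{LemConv} this is enough.

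\begin{theorem}\label{ThmHaag1}
If $\widehat H$ and $\widehat D$ have the Haagerup property, then so does $\widehat\GG$.
\end{theorem}

\begin{proof}
Let $\pi_H$ and $\pi_D$ be mixing representations on $\Kcal_H$ and $\Kcal_D$, with almost invariant vectors $\xi_k$ and $\eta_k$. Let $r_k\in(0,1)$ tend to $1$. We drop the index $k$ when it is fixed. On $\Kcal=\Kcal_H\ot\Kcal_D$, define $\pi(z\ot f)=\pi_H(z)\ot\pi_D(f)$ for $z\in C(H)$ and $f\in C(F)$.

Let $P$ be the projection of $\C^N\ot\Kcal_H$ onto the span of $(\id\ot\pi_H)(\Ccal)(\C^N\ot\xi)$. It has finite rank and commutes with $(\id\ot\pi_H)(\Ccal)$. In particular $P\in B\ot\Bcal(\Kcal_H)$. Put
$$\Phi_D:=\tfrac12\pi_D\circ(\nu_1+\nu_2),\qquad\Phi(a):=rP\ot\Phi_D(a)+(1-rP)\ot\pi_D(E_F(a)).$$
The map $\Phi$ satisfies the assumptions of the previous subsection. Let $\theta$ be the associated map and let $\mu=\mu_k:=\omega_{\xi\ot\eta}\circ\theta$.

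For $a\in\Pol(G)^\circ$ we have $\Phi(a)=rP\ot\Phi_D(a)$, and $P$ fixes $\C^N\ot\xi$. Apply \eqref{EqTheta} to $\zeta\ot\xi_k\ot\eta_k$, with $\zeta\in\C^N$, one letter at a time. The result differs from $\et(W)\zeta\ot\xi_k\ot\eta_k$ by a vector that tends to $0$. The same holds for $W\in\Pcal_0$. Hence $\mu_k\to\varepsilon$.

We now check the estimates of Lemma \ref{LemConv}, with $\ell(x)=|x|$. The irreducible representations of length $0$ are the $y\ot f$ with $y\in\Irr(H)$ and $f\in\Irr(F)$. On them $\mu$ tends to $0$, because $\pi_H$ and $\pi_D$ are mixing.

For each $x$ of length $n\geq1$, choose a representation \eqref{EqWord} that contains $x$. Let $U=(L\ot\id)(P)\pi_H(u)$, which is a finite rank contraction on $\Ltwo(B,\psi)\ot\Kcal_H$. For $v\in\Irr(G)\setminus\Irr(F)$ we have $\theta(\sa(v))=rU\ot\Phi_D(v)$, up to the order of the legs. Proposition \ref{PropTop} gives
$$\Vert\mu(x)\Vert\leq r^n\,\big\Vert\omega_\xi\big(\pi_H(y_0)U\pi_H(y_1)\cdots U\pi_H(y_n)\big)\big\Vert\cdot\big\Vert\omega_\eta\big(\Phi_D(v_1)\cdots\Phi_D(v_n)\big)\big\Vert,$$
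where each copy of $U$ has its own leg $\Ltwo(B,\psi)$. Both norms on the right are at most $1$, so $\Vert\mu(x)\Vert\leq r^n$.

Choose a finite rank projection $p$ on $\Kcal_H$ such that $p\xi=\xi$ and $U=(1\ot p)U(1\ot p)$. The first norm is at most $\Vert p\,\pi_H(y_j)\,p\Vert$ for every $j$, so it tends to $0$ if some $y_j\to\infty$.

The operator in the second norm is the average of $2^n$ contractions, one for each choice of a copy of $G$ for every $v_j$. One of them is $\omega_\eta(\pi_D(\nu^1(\bv)))$. By (D2) and mixing, this one tends to $0$ when $\bv\to\infty$ among the normal $n$-tuples. The upper limit of the second norm is then at most $1-2^{-n}$.

Each representation \eqref{EqWord} has finitely many irreducible components. So along any sequence $x\to\infty$ of length $n$, there is a subsequence on which either some $y_j\to\infty$ or $\bv\to\infty$. Thus $\limsup\Vert\mu(x)\Vert\leq1-2^{-n}$, and Lemma \ref{LemConv} applies.
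\end{proof}

\subsection{From the free wreath product to the double}

We begin with a criterion that will be used twice.

\begin{lemma}\label{LemD}
Let $\sigma_k$ be representations of $C(G)$ whose restrictions to $C(F)$ are mixing. Let $e_k\in\sigma_k(C(F))'$ be positive contractions, and let $\eta_k$ be almost invariant unit vectors with $\Vert e_k\eta_k-\eta_k\Vert\to0$. Put $\eta_k'=e_k^{1/2}\eta_k$ and
$$m_k(\bv):=\big\Vert\omega_{\eta_k'}\big(\sigma_k(v_1)e_k\sigma_k(v_2)\cdots e_k\sigma_k(v_n)\big)\big\Vert.$$
Suppose that for each $n\geq1$ there is $c_n<1$ such that, for all $k$, $\limsup m_k(\bv)\leq c_n$ as $\bv\to\infty$ among the normal $n$-tuples. Then $\widehat D$ has the Haagerup property.
\end{lemma}

\begin{proof}
Let $r_k\in(0,1)$ tend to $1$. The map
$$a\mapsto r_ke_k^{1/2}\sigma_k(a)e_k^{1/2}+(1-r_ke_k)\sigma_k(E_F(a))$$
is ucp on $C(G)$ and equals $\sigma_k$ on $C(F)$. Apply Theorem \ref{ThmBoca} to two copies of it and compose with $\omega_{\eta_k}$. We obtain a state $\mu_k$ on $C(D)$ that equals $\omega_{\eta_k}\circ\sigma_k$ on $C(F)$ and satisfies
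$$\mu_k(\nu^i(\ba))=r_k^n\,\omega_{\eta'_k}\big(\sigma_k(a_1)e_k\sigma_k(a_2)\cdots e_k\sigma_k(a_n)\big).$$
The assumptions on $\eta_k$ imply that $\mu_k\to\varepsilon$.

Put $\ell=0$ on $\Irr(F)$. For every other $x\in\Irr(D)$, use (D1) to choose a normal $n$-tuple $\bv$ with $x\subset\nu^i(\bv)$, and put $\ell(x)=n$. Then $\Vert\mu_k(x)\Vert\leq r_k^nm_k(\bv)$. Moreover, $\bv\to\infty$ when $x\to\infty$ with $n$ fixed. We conclude by Lemma \ref{LemConv}.
\end{proof}

\begin{theorem}\label{ThmHaag2}
If $d\geq2$ and $\widehat\GG$ has the Haagerup property, then so do $\widehat H$ and $\widehat D$.
\end{theorem}

\begin{proof}
The property passes to the dual quantum subgroup $H$ by restricting states. Let $\pi$ be a mixing representation of $C(\GG)$ with almost invariant vectors $\xi_k$. Take $e$ and $\lambda$ as in Lemma \ref{Leme}, and a unit vector $\zeta\in\C^N$ fixed by $\et(e)$. We apply Lemma \ref{LemD} to
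$$\sigma_k=(\id\ot\pi)\rho,\qquad e_k=(\id\ot\pi)(e),\qquad\eta_k=\zeta\ot\xi_k.$$
Only the condition on $m_k$ needs a proof. Fix $k$ and $n$, and omit $\id\ot\pi$ from the notation. Let $e^\circ=e-\lambda\in\Acal^\circ$ and
$$Z_\bv:=\rho(v_1)e^\circ\rho(v_2)\cdots e^\circ\rho(v_n),\qquad m^\circ(\bv):=\Vert\omega_{\eta_k'}(Z_\bv)\Vert.$$

\textbf{Claim.} \textit{$m^\circ(\bv)\to0$ as $\bv\to\infty$ among the normal $n$-tuples.}

\textit{Proof of the Claim.} Choose a representation $y$ of $H$ with $e^\circ\in M\ot\Coef(y)$, and let
$$w_\bv=\sa(v_1)\ot y\ot\sa(v_2)\ot\dots\ot y\ot\sa(v_n).$$
Each $\rho(v_j)$ is obtained from $\sa(v_j)$ by evaluation at $1_B$, and $e^\circ$ is obtained from $y$ by a linear map $\Bcal(H_y)\to M$. Hence $Z_\bv=(\id\ot J\ot\id)(w_\bv)$ for a linear map
$$J:\Bcal\big(\Ltwo(B,\psi)^{\ot n}\ot H_y^{\ot(n-1)}\big)\to M$$
that does not depend on $\bv$.

Let $I\subset\Irr(\GG)$ be finite. The entries of $Z_\bv$ with respect to the legs $H_{v_j}$ are reduced operators of length $n$, with $\ba\in\Coef(\bv)$. By \eqref{EqInner} and Lemma \ref{LemNormal} (2), for all but finitely many $\bv$ they are orthogonal to $M\ot\Coef(x)$ for every $x\in I$. For these $\bv$ we get
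$$Z_\bv=(\id\ot J\ot\id)(w_\bv(q\ot1)),$$
where $q$ is the projection onto the isotypic components of $w_\bv$ outside $I$. Thus, for every vector functional $\omega$ of $\pi$,
$$\Vert(\id\ot\id\ot\omega)(Z_\bv)\Vert\leq\Vert J\Vert_{cb}\,\sup_{x\notin I}\Vert\omega(x)\Vert.$$
The Claim follows, since $\pi$ is mixing and $\omega_{\eta'_k}$ is a finite sum of product functionals.

\textit{End of the proof.} Write $m_k(\bv)=\Vert T_1eT_2\cdots eT_n\Vert$ and $m^\circ(\bv)=\Vert T_1e^\circ T_2\cdots e^\circ T_n\Vert$ with contractions $T_j$, the vector $\eta_k'$ being absorbed in $T_1$ and $T_n$. Suppose that $m_k(\bv)>1-\delta$, where $0<\delta<1$, and choose a unit vector $\zeta_0$ that witnesses this inequality.

For $2\leq j\leq n$, the vector $\zeta_j=T_je\cdots eT_n\zeta_0$ satisfies $\Vert\zeta_j\Vert\leq1$ and $\Vert e\zeta_j\Vert\geq1-\delta$. Since $(1-e)^2\leq1-e^2$, we get
$$\Vert e^\circ\zeta_j-(1-\lambda)e\zeta_j\Vert=\lambda\Vert(1-e)\zeta_j\Vert\leq\sqrt{2\delta}.$$
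We replace the factors $e^\circ$ by $(1-\lambda)e$ one at a time, from the right, using $\Vert e^\circ\Vert\leq1$. This gives
$$m^\circ(\bv)\geq(1-\lambda)^{n-1}(1-\delta)-(n-1)\sqrt{2\delta}.$$
The right-hand side is positive for some $\delta=\delta_n$ that depends only on $n$ and $\lambda$. By the Claim, $\limsup m_k(\bv)\leq1-\delta_n$.
\end{proof}

Theorems \ref{ThmHaag1} and \ref{ThmHaag2} prove Theorem \ref{ThmA} (2).

\subsection{Doubles with the Haagerup property}

\begin{definition}\label{DefPair}
The pair $(G,F)$ is \textit{mixing} if there are representations $\pi_k$ of $C(G)$, projections $P_k\in\pi_k(C(F))'$ and almost invariant unit vectors $\xi_k=P_k\xi_k$ such that, for each $k$ and each vector $\eta$,
$$\Vert(1\ot\eta^*)\pi_k(v)(1\ot P_k)\Vert\to0\qquad\text{as }v\to\infty\text{ in }\Rcal.$$
\end{definition}

For $G=\widehat\Gamma$ and $F=\widehat\Lambda$, this is the condition in Theorem \ref{ThmB} (2).

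\begin{proof}[Proof of Theorem \ref{ThmB}]
(1). Tensor $\pi_k$ with a mixing representation that has almost invariant vectors, and replace $P_k$ by $P_k\ot1$. The condition of Definition \ref{DefPair} is preserved, so we may assume that each $\pi_k$ is mixing.

We use Lemma \ref{LemD} with $\sigma_k=\pi_k$, $e_k=P_k$ and $\eta_k=\xi_k$. A sequence of normal $n$-tuples that tends to infinity has a subsequence on which $v_1,\dots,v_{j-1}$ are constant and $v_j\to\infty$, for some $j$. The factor $\xi_k^*\pi_k(v_1)P_k\cdots\pi_k(v_{j-1})P_k$ is then a fixed finite matrix with entries of the form $\eta^*$. Hence $m_k(\bv)\to0$: by Definition \ref{DefPair} if $j<n$, and because $\pi_k$ is mixing if $j=n$.

If $\Irr(F)$ is finite, take a mixing representation $\pi$ with almost invariant vectors $\xi_k$, and let $P_k$ be the finite rank projection onto $\pi(C(F))\xi_k$. If $\Rcal$ is finite, take $\pi_k=\varepsilon$ and $P_k=1$.

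(2). By (1), only the necessity remains. Suppose that $\Gamma*_\Lambda\Gamma$ has the Haagerup property. Then so does the group $\Gamma*_\Lambda(\Lambda\times\langle t\rangle)$, where $t$ has order two, since it contains the double with index two. Let $\pi$ be a mixing representation of this group with almost invariant vectors, and let $p=\frac12(1+\pi(t))$. We can choose unit vectors $\zeta_l=p\zeta_l$ such that $\sum_l\Vert\pi(g)\zeta_l-\zeta_l\Vert<\infty$ for all $g\in\Gamma$.

Let $\pi_k$ be the infinite tensor product of the $(\pi|_\Gamma,\zeta_l)$ over $l\geq k$. Put $\xi_k=\bigotimes_{l\geq k}\zeta_l$ and $P_k=\bigotimes_{l\geq k}p$. The vectors $\xi_k$ are almost invariant, and $P_k$ commutes with $\pi_k(\Lambda)$. For an elementary tensor $\eta=\bigotimes\eta_l$ of unit vectors and any $s\geq1$,
$$\Vert P_k\pi_k(g)^{-1}\eta\Vert^2\leq\prod_{l=k}^{k+s-1}\frac{1+\langle\eta_l,\pi(gtg^{-1})\eta_l\rangle}{2}.$$
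Distinct cosets $g\Lambda$ give distinct elements $gtg^{-1}$, so the right-hand side tends to $2^{-s}$ as $g\Lambda\to\infty$. Since $s$ is arbitrary, the left-hand side tends to $0$.

(3). If $\Gamma/\Lambda$ has the Haagerup property, take a mixing representation of $\Gamma/\Lambda$ with almost invariant vectors $\xi_k$, and put $V_k=\C\xi_k$.

Conversely, let $(\pi_k,P_k,\xi_k)$ be as in (2). The group $\Gamma/\Lambda$ acts by conjugation on the von Neumann algebra $\pi_k(\Lambda)'$, which contains $P_k$. Let $U_k$ be the standard implementation of this action, and let $\Omega_k$ be the vector of the positive cone that represents $\omega_{\xi_k}$. The Powers--St{\o}rmer inequality gives
$$\Vert U_k(g)\Omega_k-\Omega_k\Vert^2\leq2\Vert\pi_k(g)\xi_k-\xi_k\Vert.$$
Since $P_k\Omega_k=\Omega_k$, we also have
$$|\langle\Omega_k,U_k(g)\Omega_k\rangle|\leq\Vert P_kU_k(g)\Omega_k\Vert=\Vert P_k\pi_k(g)\xi_k\Vert.$$
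So the positive definite functions $\langle\Omega_k,U_k(\cdot)\Omega_k\rangle$ on $\Gamma/\Lambda$ vanish at infinity and tend pointwise to $1$.
\end{proof}

\section{Hyperlinearity}\label{SecHyp}

In this section $G$ and $H$ are Kac, so that $\varphi_0$, $\varphi$ and $h_D$ are traces. By Lemma \ref{LemCesaro}, we only need embeddings of $*$-algebras, and these need not preserve the Haar states.

\begin{theorem}\label{ThmHyp}
If $\widehat H$ and $\widehat D$ are hyperlinear, then so is $\widehat\GG$. The converse holds if $d\geq2$.
\end{theorem}

\begin{proof}
Assume that $\widehat H$ and $\widehat D$ are hyperlinear. Give $\C^2$ the uniform trace, let $p_1,p_2$ be its minimal projections, and put $s=p_1-p_2$. The tracial free product
$$\Qcal:=(M\ot\Linf(H))\underset{\Ccal}{*}(\Ccal\ot\C^2)$$
is CE by \cite{BDJ}. Hence $\Qcal\ot\Linf(D)$ is CE. As in \eqref{EqInner}, the words $X_0sX_1\cdots sX_n$ with inner letters in $\Acal^\circ$ span a copy of $\Xcal_n$ in $\Ltwo(\Qcal)$. This copy is orthogonal to all words with fewer than $n$ letters $s$.

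By Theorem \ref{ThmDec}, there is a $*$-homomorphism $\Pi:\Pcal\to\Qcal\ot\Linf(D)$ such that $\Pi(X)=X\ot1$ for $X\in\Acal$ and
$$\Pi(\rho(a))=p_1\ot\nu_1(a)+p_2\ot\nu_2(a)=1\ot\frac{\nu_1(a)+\nu_2(a)}2+s\ot\frac{\nu_1(a)-\nu_2(a)}2.$$
It is injective on $\Pcal_0$. For $n\geq1$, let $\Pi_n$ be $\Pi$ followed by the orthogonal projection onto $\Xcal_n\ot\overline{\Dcal_{n,1}}$. Then $\Pi_n$ vanishes on $\Pcal_k$ for $k<n$.

Let $W$ be a reduced operator of length $n$. In the expansion of $\Pi(W)$, only the term with $n$ letters $s$ contributes to $\Pi_n(W)$. In the second leg of this term, only the alternating word that starts with $\nu_1$ contributes. Therefore
$$\Pi_n(W)=(-1)^{\lfloor n/2\rfloor}2^{-n}\,X_0sX_1\cdots sX_n\ot\nu^1(\ba).$$
By \eqref{EqInner}, $2^n\Pi_n$ is isometric on $\Pcal_n$. Since $\varphi$ is faithful on $\Pcal$, looking at the component of top length shows that $\Pi$ is injective. Lemma \ref{LemCesaro} applies to its restriction to $1\ot\Pol(\GG)$.

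Conversely, assume that $d\geq2$ and that $\widehat\GG$ is hyperlinear. Then $\widehat H$ is hyperlinear, since $\Linf(H)\subset\Linf(\GG)$. By Lemma \ref{Leme}, there is a self-adjoint unitary $z\in M\ot\Linf(H)$ outside $\Ccal$. Put $z^\circ=z-E(z)\neq0$. As $z$ commutes with $\rho(\Pol(F))$, we obtain a $*$-homomorphism
$$\Pi':\Pol(D)\to M\ot\Linf(\GG),\qquad\Pi'\circ\nu_1=\rho,\qquad\Pi'\circ\nu_2=z\rho(\cdot)z.$$
It is injective on $\Pol(F)$. For $\ba$ of length $n\geq1$,
$$\Pi'(\nu^i(\ba))=z^{i-1}\rho(a_1)z\rho(a_2)\cdots z\rho(a_n)z^{i+n}.$$
This element has no component of length greater than $n$. Its component in $\Xcal_n\ot\Ycal_n$ is $\zeta_i\ot\ba$, where
$$\zeta_i=z^{i-1}\ot(z^\circ)^{\ot(n-1)}\ot z^{i+n}\in\Xcal_n.$$
So $\Pi'$ is injective as soon as $\zeta_1$ and $\zeta_2$ are linearly independent for every $n$.

The map $T(c)=E(z^\circ cz^\circ)$ on $\Ccal$ preserves positivity, and it is self-adjoint on $\Ltwo(\Ccal,\varphi_0)$. Since $T(1)\neq0$, we have $T^k(1)\neq0$ and hence $\varphi_0(T^k(1))>0$ for all $k$. With $\zeta'=(z^\circ)^{\ot n}\ot z^n$, formula \eqref{EqInner} gives
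$$\Vert\zeta_1\Vert^2=\varphi_0(T^{n-1}(1))>0,\qquad\langle\zeta',\zeta_1\rangle=0,\qquad\langle\zeta',\zeta_2\rangle=\varphi_0(T^n(1))>0.$$
This proves the independence, and $\widehat D$ is hyperlinear by Lemma \ref{LemCesaro}.
\end{proof}

Together with Corollary \ref{CorFirst}, this proves Theorem \ref{ThmA} (1) and (3).

\begin{proof}[Proof of Theorem \ref{ThmC}]
(1). The group ${\rm SL}_3(\Z)$ is infinite and has property (T), so it does not have the Haagerup property. By Theorem \ref{ThmB} (3), neither does $\F_n*_\Lambda\F_n$, and by Theorem \ref{ThmHaag2}, neither does $\widehat\GG$. As $\GG$ is Kac, $\Linf(\GG)$ does not have the Haagerup property \cite{DFSW}.

(2). We take the pair of Kun and Thom described in \cite[Theorem 1.3]{Th26}:
$$\Lambda={\rm EL}_3(\F_2[x_1,x_2,x_3])<\Gamma={\rm EL}_3(\F_2[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}])\rtimes{\rm SL}_3(\Z).$$
Here $\F_2$ is the field with two elements and ${\rm SL}_3(\Z)$ acts by monomial substitutions. The group $\Gamma$ is residually finite, and $\Gamma*_\Lambda\Gamma$ is not hyperlinear by \cite[Corollary C]{ALT26}. We conclude by Theorem \ref{ThmHyp}.
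\end{proof}

\section{Coamenability}\label{SecCoam}

If $F=G$, then $\GG=H\times G$, which is coamenable exactly when $G$ and $H$ are. From now on, $F\neq G$ and $d\geq2$. Note that $G$ is a $\Z_2$-extension of $F$ if and only if $2E_F-\id$ is multiplicative on $\Pol(G)$. The analogous condition on $E$ is the following.

\begin{lemma}\label{LemTwo}
The map $\alpha=2E-\id$ is multiplicative on $\Acal$ if and only if $d=2$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is multiplicative. It then defines a $\Z_2$-grading of $\Acal$ with even part $\Ccal$.

If $K=1$, then $\Ccal\simeq M$ and $\Acal=\Ccal\ot\Acal'$, where the relative commutant $\Acal'$ has even part $\C$. A non-zero odd self-adjoint element of $\Acal'$ has a non-zero scalar square, so it spans the odd part. Thus $\dim\Acal\leq2N^2$ and $d=\dim\Pol(H)=2$.

If $K\geq2$, then $1_\kappa\Acal1_\gamma$ is odd for $\kappa\neq\gamma$, because the $1_\kappa$ are central in $\Ccal$. We have $1_\kappa\Acal1_\gamma\cdot1_\gamma\Acal1_{\kappa'}=1_\kappa\Acal1_{\kappa'}$, so the latter space is even whenever $\gamma\notin\{\kappa,\kappa'\}$. It follows that $K=2$ and that $M_{N_\kappa}(\C)\ot\Pol(H)=\beta_\kappa(B)$ for $\kappa=1,2$. If $H$ is trivial, then $d=2$. Otherwise, the inequalities $N_\kappa^2\dim\Pol(H)\leq N_1^2+N_2^2$ force $\dim\Pol(H)=2$ and $N_1=N_2$. Then $\beta_1$ is injective, so $1_2\notin B^H$ and again $d=2$.

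Conversely, let $d=2$. Then $H$ is Kac, so $\varphi_0$ is a trace. There are three cases.
\begin{itemize}
\item $H$ is trivial and $K=2$.
\item $H=\Z_2$ exchanges the two blocks of $B$.
\item $H=\Z_2$ acts on $B=M$ by an involution $\sigma$.
\end{itemize}
In the first two cases, $\Ccal=B\ot\Pol(H)$ is the fixed point algebra of $\Ad(1_1-1_2)$. In the third case, $\Ccal$ is the fixed point algebra of $(b,b')\mapsto(\sigma(b'),\sigma(b))$ on $\Acal=M\oplus M$. Each of these involutive automorphisms preserves the trace, so it equals $2E-\id$.
\end{proof}

\begin{theorem}\label{ThmCoam}
Let $F\neq G$ and $d\geq2$. Then $\GG$ is coamenable if and only if $G$ is coamenable, $d=2$ and $G$ is a $\Z_2$-extension of $F$.
\end{theorem}

\begin{proof}
Assume that $\GG$ is coamenable. Then $\varphi$ is faithful on $M\ot C(\GG)$. Hence $h_G=\varphi\circ\rho$ is faithful on $C(G)$, and $G$ is coamenable.

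We represent $M\ot C(\GG)$ faithfully on the GNS space of $\varphi$. This space is $\Ltwo(A_0)\oplus\Hcal_1\oplus\Hcal_2$, where $\Hcal_i$ is spanned by the alternating centered words whose first letter is in $\ker E_i$. Let $q_i$ be the projection onto $\Hcal_i^\perp$. Then $q_i$ commutes with $A_0$, and
$$q_1+q_2\geq1,\qquad q_izq_i=E_i(z)q_i\quad(z\in A_i).$$
By Arveson's theorem, $\et$ extends to a ucp map $\Omega$ with values in $M$, defined on all bounded operators on the GNS space. The algebra $M\ot C(\GG)$ lies in its multiplicative domain. So $T_i=\Omega(q_i)$ commutes with $\et(A_0)=B$, which means that $T_i\in\Zcal(B)$, and $T_1+T_2\geq1$. The Schwarz inequality for $zq_i$, with $z$ a matrix over $A_i$, shows that the map
\begin{equation}\label{EqCP}
z\mapsto\et(E_i(z))T_i-T_i\et(z)T_i\qquad\text{is completely positive on }A_i.
\end{equation}

Take $i=2$ and $z=\rho(a)$. We find that $\varepsilon\circ E_F\geq t\varepsilon$ on $C(G)$, for every eigenvalue $t$ of $T_2$. Evaluating at $1+\frac12(v_{11}+v_{11}^*)$, with $v\in\Irr(G)\setminus\Irr(F)$, gives $t\leq\frac12$. Thus $T_1\geq\frac12$, and $c:=\Vert T_1^{-1}\Vert\leq2$.

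Now take $i=1$ and $z=T_1^{-1}XT_1^{-1}$ in \eqref{EqCP}, with $X\in M\ot C(H)$. Since $T_1$ is central in $B$ and in $\Ccal$, the map $T_1^{-1}\et E-\et$ is completely positive, and hence so is $c\,\et E-\et$. By Lemma \ref{LemE},
$$cE-\id=\big((c\,\et E-\et)\ot\id\big)\circ\Dt,$$
so $cE-\id$ is completely positive. By Lemma \ref{Leme}, there is a self-adjoint $X\in\ker E$ of norm one. Applying $cE-\id$ to $1\pm X$ gives $c\geq2$, so $c=2$.

Therefore $\frac12$ is an eigenvalue of $T_1$. As $1-T_1\leq T_2\leq\frac12$, it is also an eigenvalue of $T_2$. So $2\varepsilon\circ E_F-\varepsilon$ is a state, and the map
$$2E_F-\id=\big((2\varepsilon\circ E_F-\varepsilon)\ot\id\big)\circ\Delta$$
is ucp. Both $2E-\id$ and $2E_F-\id$ are now ucp maps equal to their own inverses, hence $*$-automorphisms. Thus $G$ is a $\Z_2$-extension of $F$, and $d=2$ by Lemma \ref{LemTwo}.

Conversely, assume the three conditions. By Lemma \ref{LemTwo}, $A_i=A_0\oplus\ker E_i$ is a $\Z_2$-grading for $i=1,2$. Let $s_1,s_2$ be the generators of the amenable group $\Z_2*\Z_2$. By Theorem \ref{ThmDec}, there is a $*$-homomorphism
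$$\delta:M\ot C(\GG)\to M\ot C(\GG)\ot C^*(\Z_2*\Z_2)$$
such that $\delta(z)=z\ot1$ on $A_0$ and $\delta(z)=z\ot s_i$ on $\ker E_i$. Composing with the trivial character shows that $\delta$ is injective. The canonical trace $\tau$ of $C^*(\Z_2*\Z_2)$ is faithful. So $(\id\ot\tau)\delta$ is a faithful conditional expectation onto $A_0$, and it vanishes on alternating centered words. Since $G$ is coamenable, $\varphi_0|_\Ccal\ot h_F$ is faithful on $A_0$. The composition of these two maps is $\varphi$, so $h_\GG$ is faithful on $C(\GG)$.
\end{proof}

When $d=2$, the CQG $H$ is finite and hence coamenable. So Theorem \ref{ThmCoam} gives statement (4), and the proof of Theorem \ref{ThmA} is complete.

\end{document}
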